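\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\gtt}{\ge_{\mathrm{tt}}}
\newcommand{\eqtt}{\equiv_{\mathrm{tt}}}
\newcommand{\Halt}{\emptyset'}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}

\begin{document}

\title{A truth-table Posner--Robinson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
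The Posner--Robinson theorem says that every incomputable set is a jump relative to some oracle. We show that its truth-table version holds for a set $A$ exactly when $A$ is not strongly jump traceable. In particular, a superlow degree has a superlow complement below $\mathbf 0'$ if and only if it is not strongly jump traceable. We deduce that the strongly jump traceable sets are those that preserve jump traceability under join. We also prove that every set computable from all superhigh Martin-L\"of random sets is strongly jump traceable. This answers a question of Diamondstone, Greenberg and Turetsky.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How weak can a set $B$ be if, together with a given incomputable set $A$, it computes the halting problem $\Halt$? We begin with three answers.
\begin{itemize}
\item[(a)] Posner and Robinson \cite{PR} proved that for each set $C\ge_{\mathrm T}A\oplus\Halt$ there is a set $B$ with $B'\eqT C\eqT A\oplus B$. So a $\Delta^0_2$ set $A$ is joined to $\Halt$ by a low set. If $A<_{\mathrm T}\Halt$, then by Slaman and Steel \cite{SS} one can even take a low $1$-generic \emph{complement} of $A$, that is, a set $B$ which forms a minimal pair with $A$ and satisfies $A\oplus B\eqT\Halt$.

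\item[(b)] Ambos-Spies, Jockusch, Shore and Soare \cite{AJSS} showed that a computably enumerable (c.e.) set is joined to $\Halt$ by a low c.e.\ set exactly if its degree is promptly simple. Call $B$ \emph{superlow} if $B'\ltt\Halt$. Diamondstone \cite{D} built a promptly simple set that has no superlow c.e.\ partner; see also \cite{DN}.

\item[(c)] Greenberg and Nies \cite{GN} found an obstruction to all superlow partners, c.e.\ or not. If a c.e.\ set $A$ is strongly jump traceable, then $A\oplus B$ is superlow whenever $B$ is.
\end{itemize}

Friedberg's jump inversion theorem survives when jumps are compared by truth-table reducibility \cite{Moh}, and so does the low basis theorem. By (c), the theorems in (a) do not. We will show that strong jump traceability is the only obstruction to a truth-table form of the Posner--Robinson theorem.

\subsection{Background on strong jump traceability}
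Let $J^A$ be a universal $A$-partial computable function, with domain $A'$. An \emph{order function} is a positive, nondecreasing, unbounded computable function. A \emph{trace} for a partial function $\psi$ is a uniformly c.e.\ sequence $\seq{T_y}$ of finite sets such that $\psi(y)\in T_y$ whenever $\psi(y)$ is defined. It is \emph{bounded by} $h$ if $|T_y|\le h(y)$ for all~$y$.

\begin{definition}[\cite{Nbook,FNS}]
A set $A$ is \emph{jump traceable} if $J^A$ has a computably bounded trace. It is \emph{strongly jump traceable} (s.j.t.) if for each order function $h$, some trace for $J^A$ is bounded by $h$.
\end{definition}

Figueira, Nies and Stephan \cite{FNS} built an incomputable s.j.t.\ set. The subsequent work is surveyed in \cite{GT}. Much of it describes the class through the Martin-L\"of random (ML-random) sets that compute its members. By \cite{GN,GHN,DGT}, a set is s.j.t.\ if and only if every superlow ML-random set computes it.

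A set $Y$ is \emph{superhigh} if $\emptyset''\ltt Y'$. Greenberg, Hirschfeldt and Nies \cite{GHN} proved that a c.e.\ set is s.j.t.\ if and only if every superhigh ML-random set computes it. From right to left, their argument needs to know in advance that the set is superlow and jump traceable. Diamondstone, Greenberg and Turetsky \cite[Section~1]{DGT} extended the implication from left to right to all sets, and left the converse open. The recent relative version of the characterization, due to Greenberg, Nies and Turetsky \cite{GNT}, is proved for $K$-trivial sets, which are again superlow and jump traceable.

Two earlier results come close to our theorems on joins. Firstly, McInerney and Ng \cite{MN} announced a further characterization of strong jump traceability. We understand it to be the converse of (c), namely, that a set which preserves superlowness under join is s.j.t. We have not seen a proof. This converse also follows from our results, and we do not claim it as new. Secondly, Day and Reimann \cite{DR} showed that a set of PA degree either computes a given c.e.\ set or joins it above $\Halt$. Combined with \cite[Thm.~2.9]{GHN}, this gives a superlow partner of PA degree for every c.e.\ set that is not s.j.t. That argument depends on computable enumerability, and a partner of PA degree is neither $1$-generic nor jump traceable.

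\subsection{Overview of the results}
The main theorem is proved in Section~\ref{s:PR}. For an arbitrary set $A$,
\begin{center}
$A$ is not s.j.t.\ $\iff$ there is a set $B$ such that $B'\ltt A'\leT A\oplus B$.
\end{center}
In this case, for every $C\gtt A'$ we obtain $B'\eqtt C\eqT A\oplus B$ with a $1$-generic set $B$ that forms a minimal pair with $A$. It follows that a superlow set has a superlow complement exactly if it is not s.j.t. This may be compared with the theorem of Day and Miller \cite{DM} that the $K$-trivial sets are the ones that no incomplete ML-random set joins above $\Halt$.

In Section~\ref{s:narrow} we express strong jump traceability in terms of c.e.\ sets of strings without large antichains. The remaining sections apply this. In Section~\ref{s:JT} we show that every c.e.\ set that is not s.j.t.\ is joined to $\Halt$ by a set that is superlow, jump traceable and $1$-generic. We also show that
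\begin{center}
$A$ is s.j.t.\ $\iff$ $A\oplus B$ is jump traceable for each jump traceable $B$.
\end{center}
In Section~\ref{s:high} we answer the question from \cite{DGT}. With no hypothesis on $A$,
\begin{center}
$A$ is s.j.t.\ $\iff$ every superhigh ML-random set computes $A$.
\end{center}

\section{Basics}

We fix notation, isolate a way of obtaining truth-table reductions, and state the results we need from the literature.

\subsection{Notation}
Strings are binary. We write $\sigma\preceq\tau$ and $\sigma\prec X$ for the prefix relation, and $\lambda$ for the uniform measure on Cantor space. For a Turing functional $\Psi$ and a string $\sigma$, the notation $\Psi^\sigma(y)\dn$ means that the computation halts within $|\sigma|$ steps and only queries numbers below $|\sigma|$. We let $\seq{\Phi_e}$ list the Turing functionals and $\seq{W_e}$ the c.e.\ sets of strings.

Universality of $J$ means that for each $\Psi$ there is a computable $f$ such that $\Psi^X(y)\simeq J^X(f(y))$ for all $X$ and $y$. So if $X$ is jump traceable, every $X$-partial computable function has a computably bounded trace. In particular, jump traceability is closed downward under $\leT$. Every jump traceable set $X$ satisfies $X'\leT X\oplus\Halt$ \cite[8.4.3]{Nbook}, and hence does not compute $\Halt$. When building a trace we may ignore finitely many arguments.

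\subsection{Bounded procedures}
\begin{definition}
A \emph{bounded procedure} with oracle $X$ and input $C$ is an algorithm with oracle $X$ that runs through steps $n=0,1,\dots$. In step $n$ it may read $C\uh(n+1)$, and it may ask up to $q(n)$ many $\Sigma^0_1(X)$ questions, where $q$ is computable. Provided that the questions are answered correctly, each step $n$ ends with an output $v_n$.
\end{definition}

The algorithm is allowed to diverge after an incorrect answer.

\begin{fact}\label{f:proc}
Consider a bounded procedure with oracle $X$ and input $C$.
\begin{itemize}
\item[(i)] If the outputs are bits, then $\{n: v_n=1\}\ltt X'\oplus C$.
\item[(ii)] If $X$ is jump traceable, then $n\mapsto v_n$ has a computably bounded trace.
\end{itemize}
\end{fact}

\begin{proof}
Let $Q(n)=\sum_{m\le n}q(m)$. For strings $c$ of length $n+1$ and $\zeta$ of length at most $Q(n)$, consider the run through the steps up to $n$, with oracle $X$ and input $c$, that takes its answers from $\zeta$.

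(i) The following statements are $\Sigma^0_1(X)$, uniformly in $n,c,\zeta$: the run uses up $\zeta$ and poses a further question; it does so, and the correct answer to that question is ``yes''; the run ends step $n$ with output $1$. Taking $c=C\uh(n+1)$, we can thus find the correct answers one at a time, and then $v_n$, with at most $2Q(n)+1$ queries to $X'$. We never extend $\zeta$ beyond length $Q(n)$, so this reduction halts on all oracles.

(ii) The output of the run at step $n$ is an $X$-partial computable function of $(n,c,\zeta)$. Take a computably bounded trace for this function, and form the union over all $c$ and $\zeta$.
\end{proof}

\subsection{Preserving superlowness}
We will use two known theorems.

\begin{theorem}[\cite{GN,GHN} for c.e.\ sets, \cite{DGT} in general]\label{t:known}
Every s.j.t.\ set is computable from every superlow ML-random set, and from every superhigh ML-random set.
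\end{theorem}

\begin{theorem}[{see \cite[1.8.41]{Nbook}}]\label{t:basis}
For each nonempty $\Pi^0_1$ class $\PP$ and each set $B$, there is $Y\in\PP$ such that $(Y\oplus B)'\ltt B'$.
\end{theorem}

They yield the obstruction (c) in the following form.

\begin{fact}\label{f:preserve}
Suppose that $A$ is computable from all the superlow members of some nonempty $\Pi^0_1$ class $\PP$. Then $A\oplus B$ is superlow for each superlow set $B$. This applies to every s.j.t.\ set $A$.
\end{fact}

\begin{proof}
Choose $Y\in\PP$ such that $Y\oplus B$ is superlow. Then $Y$ is superlow, so $A\oplus B\leT Y\oplus B$. If $A$ is s.j.t., let $\PP$ be a nonempty $\Pi^0_1$ class of ML-random sets.
\end{proof}

\section{Joins and complements}\label{s:PR}

\subsection{The join theorem}

\begin{theorem}\label{t:join}
Suppose that $A$ is not s.j.t., and let $C$ be any set. There is a $1$-generic set $B$ such that
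\begin{itemize}
\item[(i)] $C\leT A\oplus B$;
\item[(ii)] $C\ltt B'\ltt A'\oplus C$;
\item[(iii)] $A$ and $B$ form a minimal pair;
\item[(iv)] if $A$ is jump traceable, then so is $B$.
\end{itemize}
\end{theorem}

\begin{proof}
We build $B$ by finite extensions. As in the proof of the Posner--Robinson theorem by Jockusch and Shore \cite{JS}, the set $B$ contains code words, and $A$ tells us whether a code word is followed by the result of a search. In their proof one looks for a place where $A$ differs from a certain c.e.\ set. There is no computable bound on the number of questions this takes.

We proceed differently. At step $n$ we either meet the $n$-th requirement by an extension that codes nothing for the oracle $A\oplus B$, or we decide for good that it will not be met. A bit of $C$ can only be coded if all the pending negative decisions are made true at the same time. We test for such an opportunity just once per step. If from some point on there is none, then the failed tests enumerate long prefixes of $A$, and from these we can trace $J^A$.

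\medskip\noindent\emph{Witnesses and searches.}
A \emph{witness for $n$ above} a string $\gamma$ is a pair $(\delta_0,\delta_1)$ of strings, both $\succeq\gamma$, with the following property.
\begin{itemize}
\item If $n=3e$, then $\delta_0=\delta_1\in W_e$.
\item If $n=3\seq{e,i}+1$, then $\Phi_e^{\delta_0}(k)\dn\ne\Phi_e^{\delta_1}(k)\dn$ for some $k$.
\item If $n=3j+2$, then $\delta_0=\gamma0$ and $\delta_1=\gamma1$.
\end{itemize}
Fix a computable injection $(\sigma,F)\mapsto\code{\sigma,F}$ into a prefix-free set of nonempty strings. Here $\sigma$ ranges over strings and $F$ over finite sets of numbers. Let $s(\beta,\sigma,F)$ be the first triple $(n,\delta_0,\delta_1)$ found such that $n\in F$ and $(\delta_0,\delta_1)$ is a witness for $n$ above $\beta\code{\sigma,F}$. The function $s$ is partial computable, and it is defined exactly when there is such a triple.

\medskip\noindent\emph{Moves.}
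We will extend a string $\beta$ only by moves of two kinds.
\begin{itemize}
\item If $\sigma\not\prec A$ and $s(\beta,\sigma,F)=(n,\delta_0,\delta_1)$, we may pass to either of $\delta_0,\delta_1$. This move is a \emph{detour}, and it \emph{serves} $n$.
\item If $\sigma\prec A$ and $s(\beta,\sigma,F)$ is undefined, we may pass to $\beta\code{\sigma,F}c$ for a bit $c$. This is a \emph{coding move}.
\end{itemize}
A \emph{route for $n$ from $\beta$} is a finite sequence of consecutive detours, starting at $\beta$, in which the last detour and no other serves $n$. The routes can be enumerated with oracle $A$. So there is a Turing functional $R$ such that $R^A(n,\beta)$ is defined exactly if there is a route for $n$ from $\beta$, in which case it is the pair $(\delta_0,\delta_1)$ in the last detour of the first route found. Each of $\delta_0$ and $\delta_1$ is then the end of such a route.

Fix an order function $h$ such that no trace for $J^A$ is bounded by $h$. Let $b_n$ be the least $y$ with $h(y)\ge3^{n+1}$.

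\medskip\noindent\emph{Construction.}
At the start of step $n$ we have a string $\beta_n$ and a set $F_n\subseteq[0,n)$ of pending numbers. Let $\beta_0$ and $F_0$ be empty.

\smallskip\noindent\emph{Step $n$.}
\begin{enumerate}
\item Ask which of the computations $J^A(y)$, $y<b_n$, and $R^A(n,\beta_n)$ converge. Let $\sigma_n$ be the shortest prefix of $A$ on which all the convergent ones converge.

\item Ask whether $s(\beta_n,\sigma_n,F_n)$ is defined. If so, let $\gamma_n=\beta_n$ and $G_n=F_n$. If not, call $n$ a \emph{coding step}, and let
\[\gamma_n=\beta_n\code{\sigma_n,F_n}C(j),\qquad G_n=\emptyset,\]
where $j$ is the number of earlier coding steps.

\item Ask whether $R^A(n,\gamma_n)$ is defined. If not, let $\beta_{n+1}=\gamma_n$ and $F_{n+1}=G_n\cup\{n\}$. If it equals $(\delta_0,\delta_1)$, say that $n$ is \emph{met}, and let $\beta_{n+1}=\delta_a$ and $F_{n+1}=G_n$, where $a$ is chosen as follows.
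\begin{itemize}
\item If $n=3e$, let $a=0$.
\item If $n=3\seq{e,i}+1$, find $k$ with $\Phi_e^{\delta_0}(k)\dn\ne\Phi_e^{\delta_1}(k)\dn$. Ask whether $\Phi_i^A(k)\dn=\Phi_e^{\delta_0}(k)$. Let $a=1$ if so, and $a=0$ otherwise.
\item If $n=3j+2$, let $a=C(j)$.
\end{itemize}
\end{enumerate}

\noindent\emph{Verification.}
The construction is a bounded procedure with oracle $A$ and input $C$. Every $n=3j+2$ is met, because a detour with $F=\{n\}$ is always available. So $B=\bigcup_n\beta_n$ is an infinite sequence, obtained from the empty string by infinitely many moves. By induction on $n$,
\begin{equation}\label{e:inv}
\text{no $m\in F_n$ has a route from $\beta_n$.}
\end{equation}
Indeed, by the inductive hypothesis and the instructions, no $m\in F_{n+1}$ has a route from $\gamma_n$. We get from $\gamma_n$ to $\beta_{n+1}$ by detours only, so $m$ has no route from $\beta_{n+1}$ either.

\begin{claim}\label{c:inf}
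There are infinitely many coding steps.
\end{claim}

The sets
\[E(\beta,F)=\{\sigma: s(\beta,\sigma,F)\text{ is defined}\}\]
are uniformly c.e. Every $\sigma\in E(\beta_n,F_n)$ is a prefix of $A$. Otherwise a single detour from $\beta_n$ would serve a member of $F_n$, contrary to \eqref{e:inv}.

Assume that no $n\ge n_0$ is a coding step. For such $n$ we have $\gamma_n=\beta_n$ and $\sigma_n\in E(\beta_n,F_n)$. Therefore, given $n,\beta_n,F_n$, we can find the value of any convergent computation in part (1) of step $n$ \emph{without an oracle}: enumerate $E(\beta_n,F_n)$ until a string appears on which this computation converges.

Let $o_n=a$ if $n$ is met, with $a$ as in part (3), and let $o_n=2$ otherwise. By the previous paragraph, for $n\ge n_0$ we obtain $(\beta_{n+1},F_{n+1})$ from $(n,\beta_n,F_n,o_n)$ by a fixed partial computable function. Iterate this function starting from $(\beta_{n_0},F_{n_0})$, and use the previous paragraph once more. This yields a partial computable function $\theta$ such that
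\[J^A(y)=\theta(y,o_{n_0}\dots o_{n-1})\quad\text{whenever $n\ge n_0$, $y<b_n$ and $J^A(y)\dn$.}\]
For $y\ge b_{n_0}$ let $n$ be least such that $y<b_n$, and put
\[T_y=\{\theta(y,o): o\in\{0,1,2\}^{n-n_0}\text{ and }\theta(y,o)\dn\}.\]
Since $y\ge b_{n-1}$, we have $|T_y|\le3^n\le h(y)$. So $J^A$ has a trace bounded by $h$, a contradiction.

\begin{claim}\label{c:decode}
$C\leT A\oplus B$.
\end{claim}

With oracle $A\oplus B$ we follow the moves. Suppose a move starts at $\beta\prec B$. Read the code word $\code{\sigma,F}$ that comes after $\beta$ in $B$. If $\sigma\prec A$, this is a coding move, and the following bit of $B$ is the next bit of $C$. Otherwise compute $s(\beta,\sigma,F)=(n,\delta_0,\delta_1)$. The strings $\delta_0,\delta_1$ are equal or incomparable, so $B$ determines where the detour ends. By Claim~\ref{c:inf} we obtain all of $C$.

\begin{claim}\label{c:gen}
If $n$ is not met, then there is no witness for $n$ above some prefix of $B$. In particular, $B$ is $1$-generic.
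\end{claim}

Let $m$ be the least coding step greater than $n$. Then $n\in F_m$ and $s(\beta_m,\sigma_m,F_m)$ is undefined. So $\beta_m\code{\sigma_m,F_m}$ is such a prefix. For $n=3e$ we conclude that $B$ has a prefix in $W_e$, or a prefix with no extension in $W_e$.

\begin{claim}\label{c:jump}
$B'\ltt A'\oplus C$. If $A$ is jump traceable, then so is $B$.
\end{claim}

Given $y$, compute $n=3e$ such that $W_e=\{\tau:J^\tau(y)\dn\}$. This set is closed under extension. So by Claim~\ref{c:gen}, $J^B(y)$ is defined if and only if $n$ is met, and in that case $J^B(y)=J^{\beta_{n+1}}(y)$. For the first statement apply Fact~\ref{f:proc}(i), letting the output of step $n$ tell whether $n$ is met. For the second, Fact~\ref{f:proc}(ii) gives a computably bounded trace $\seq{T_n}$ for $n\mapsto\beta_{n+1}$. The sets $\{J^\tau(y):\tau\in T_n\}$ then trace $J^B$.

\begin{claim}
$A$ and $B$ form a minimal pair.
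\end{claim}

Neither set is computable. Suppose that $\Phi_e^B=\Phi_i^A$ is total. Then $n=3\seq{e,i}+1$ is not met, because the choice of $a$ would ensure a disagreement at $k$. By Claim~\ref{c:gen} there is $\gamma\prec B$ such that no two extensions of $\gamma$ give conflicting values of $\Phi_e$. We compute $\Phi_e^B(k)$ by searching for any $\tau\succeq\gamma$ with $\Phi_e^\tau(k)\dn$.

\begin{claim}
$C\ltt B'$.
\end{claim}

We reconstruct the pairs $(\beta_n,F_n)$ by a bounded procedure with oracle $B$ and empty input. Note that a move which starts at $\beta$ with the code word $\code{\sigma,F}$ is a detour exactly if $s(\beta,\sigma,F)$ is defined. In that case we can compute from $B$ which number it serves and where it ends.

Given $(\beta_n,F_n)$, read the code word $\code{\sigma,F}$ that comes after $\beta_n$ in $B$. Then $n$ is a coding step if and only if $s(\beta_n,\sigma,F)$ is undefined and $F=F_n$. From left to right this is clear. Conversely, suppose that the move starting at $\beta_n$ is a coding move made at a step $m>n$. Then no move was made in the steps $n,\dots,m-1$. So $n\in F_m=F$, whereas $n\notin F_n$. Thus one question gives us $\gamma_n$ and $G_n$.

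Next, consider the $B$-computable search that follows the moves from $\gamma_n$ until it finds a detour serving $n$, and diverges if it reaches a coding move first. If it halts, it has found a route, so $n$ is met. If $n$ is met, it halts at $\beta_{n+1}$. So a second question gives us $(\beta_{n+1},F_{n+1})$.

For $n=3j+2$, the last bit of $\beta_{n+1}$ is $C(j)$. Now Fact~\ref{f:proc}(i) yields the claim, and the theorem is proved.
\end{proof}

\subsection{Characterizations by joins and complements}

\begin{theorem}\label{t:main}
The following are equivalent for any set $A$.
\begin{itemize}
\item[(i)] $A$ is not s.j.t.
\item[(ii)] For each $C\gtt A'$ there is a $1$-generic set $B$, forming a minimal pair with $A$, such that $B'\eqtt C\eqT A\oplus B$.
\item[(iii)] There is a set $B$ such that $B'\ltt A'\leT A\oplus B$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\to$(ii) follows from Theorem~\ref{t:join}. For (ii)$\to$(iii) let $C=A'$. For (iii)$\to$(i), suppose that $A$ is s.j.t.\ and $B'\ltt A'$. By Fact~\ref{f:preserve} the set $A$ is superlow. Hence so is $B$, and by the same fact so is $A\oplus B$. Therefore $A\oplus B$ does not compute $A'$.
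\end{proof}

\begin{cor}\label{c:complement}
The following are equivalent for a superlow set $A$.
\begin{itemize}
\item[(i)] $A$ is not s.j.t.
\item[(ii)] $A$ has a superlow $1$-generic complement.
\item[(iii)] $A\oplus B$ fails to be superlow for some superlow set $B$.
\end{itemize}
\end{cor}

\begin{proof}
For (i)$\to$(ii) let $C=\Halt$ in Theorem~\ref{t:main}. The implication (ii)$\to$(iii) is clear, and (iii)$\to$(i) is Fact~\ref{f:preserve}.
\end{proof}

The next statement was proved for jump traceable sets in \cite[Thm.~2.9]{GHN} by a golden run argument.

\begin{cor}
Any set that is computable from all the superlow members of a nonempty $\Pi^0_1$ class is s.j.t.
\end{cor}

\begin{proof}
By Fact~\ref{f:preserve}, such a set is superlow and fails (iii) of Corollary~\ref{c:complement}.
\end{proof}

\section{Narrow sets of strings}\label{s:narrow}

In Section~\ref{s:PR} we needed the oracle $A$ to find the strings $\sigma_n$. For the remaining theorems we have to draw them from short lists that are enumerated without an oracle. We show that this is possible even if $A$ is not jump traceable.

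\begin{definition}
The \emph{width} of a set of strings is the supremum of the sizes of its antichains. Let $w$ be an order function. A uniformly c.e.\ sequence $\seq{S_n}$ of sets of strings is \emph{$w$-narrow} if each $S_n$ has width at most $w(n)$.

A \emph{bounded list} is a uniformly c.e.\ sequence $\seq{L_n}$ of sets of strings, each containing the empty string, such that $|L_n|$ is computably bounded. We write $A[L_n]$ for the longest prefix of $A$ in $L_n$.
\end{definition}

To \emph{cut} a c.e.\ set to width $k$ means to enumerate it while skipping each string whose addition would create an antichain of size $k+1$. This does not alter a set of width at most $k$.

Given $w$, take the $n$-th set in each of the first $n+1$ uniformly c.e.\ sequences, and cut it to width $w(n)$. Let $U_n$ consist of all prefixes of the strings in these $n+1$ sets. Then $\seq{U_n}$ is uniformly c.e., and $U_n$ has width at most
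\[u(n)=(n+1)w(n).\]
Every $w$-narrow sequence satisfies $S_n\subseteq U_n$ for almost all $n$. Consequently, if $A[L_n]\in S_n$ for almost all $n$, then there is $n_0$ such that
\begin{equation}\label{e:down}
n\ge n_0,\ \rho\prec A\text{ and }\rho\in L_n\quad\text{imply}\quad\rho\in U_n.
\end{equation}

\begin{lemma}\label{l:narrow}
Let $w$ be an order function. A set $A$ is s.j.t.\ if and only if for each bounded list $\seq{L_n}$ there is a $w$-narrow sequence $\seq{S_n}$ such that $A[L_n]\in S_n$ for almost all $n$.
\end{lemma}

The proof uses static forms of two ideas from the box promotion method \cite{CDG,DGT,GNT}: testing strings on a hypercube of inputs, and handing them down from one level to the next.

\begin{proof}
$\Rightarrow$: Let $|L_n|\le\ell(n)$ with $\ell$ computable. For $i<\ell(n)$ let $\rho_{n,i}$ be the $i$-th string enumerated into $L_n$, if there is one. For $I\subseteq[0,\ell(n))$, search for an $i\in I$ such that $\rho_{n,i}$ is defined and is a prefix of $A$. There is a computable $f$ such that the first $i$ found is $J^A(f(n,I))$. For each $n$ there are only finitely many $I$, so we can choose an order function $h$ with $h(f(n,I))\le w(n)$ for all $n,I$. Let $\seq{T_y}$ be a trace for $J^A$ bounded by $h$.

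Enumerate $\rho_{n,i}$ into $S_n$ if, for each $I$ containing $i$, there is $j\in I\cap T_{f(n,I)}$ such that $\rho_{n,j}$ is defined and comparable with $\rho_{n,i}$. Every prefix of $A$ in $L_n$ enters $S_n$. Suppose that $I$ is the set of indices of an antichain in $S_n$. For $i\in I$, the only possible $j\in I$ is $i$ itself. Hence $I\subseteq T_{f(n,I)}$, and $|I|\le w(n)$.

$\Leftarrow$: Given an order function $h$, let $b_n$ be the least $y$ with $h(y)\ge u(n+1)$. Call $\rho$ a \emph{$y$-use} if it is a minimal string with $J^\rho(y)\dn$. Let
\[L_n=\{\rho:|\rho|\le n\}\cup\{\rho\in U_{n+1}:\rho\text{ is a $y$-use for some }y<b_n\}.\]
For each $y$ the $y$-uses form an antichain, so $|L_n|\le2^{n+1}+b_nu(n+1)$. Thus $\seq{L_n}$ is a bounded list, and by hypothesis \eqref{e:down} holds for some $n_0$.

For $y\ge b_{n_0}$ let $n$ be least such that $y<b_n$. Then $n>n_0$ and $h(y)\ge u(n)$. Let $T_y=\{J^\rho(y):\rho\in U_n\}$. Different values come from incomparable strings, so $|T_y|\le h(y)$.

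Suppose that $\rho\prec A$ is a $y$-use. We show by downward induction that $\rho\in U_m$ for all $m\ge n$. If $m\ge|\rho|$, then $\rho\in L_m$. If $\rho\in U_{m+1}$, then again $\rho\in L_m$, because $y<b_m$. In both cases \eqref{e:down} gives $\rho\in U_m$. So $\rho\in U_n$, and $J^A(y)\in T_y$.
\end{proof}

\section{Jump traceable partners}\label{s:JT}

\subsection{Computably enumerable sets}
In Theorem~\ref{t:join}, the bound on $B'$ involves $A'$. For a c.e.\ set $A$ this can be avoided if we give up the minimal pair.

\begin{theorem}\label{t:ce}
The following are equivalent for a c.e.\ set $A$.
\begin{itemize}
\item[(i)] $A$ is not s.j.t.
\item[(ii)] $A\oplus B\eqT\Halt$ for some superlow, jump traceable, $1$-generic set $B$.
\item[(iii)] $A\oplus B\eqT\Halt$ for some superlow set $B$.
\end{itemize}
\end{theorem}

\begin{proof}
By Fact~\ref{f:preserve} we only need to prove (i)$\to$(ii). Let $w(n)=3^n$. By Lemma~\ref{l:narrow}, fix a bounded list $\seq{L_n}$ such that no $w$-narrow sequence contains $A[L_n]$ for almost all $n$. For a computable enumeration $\seq{A_t}$ of $A$, define the c.e.\ sets
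\[M=\{\sigma:\exists t\ \sigma\prec A_t\},\qquad N=\{\sigma:\exists k<|\sigma|\ [k\in A\text{ and }\sigma(k)=0]\}.\]
The prefixes of $A$ are exactly the strings in $M\setminus N$.

Run the construction of Theorem~\ref{t:join} for $C=\Halt$, with three changes. Detours are only allowed for $\sigma\in N$. In part (1) we let $\sigma_n=A[L_n]$. In part (3), for $n=3\seq{e,i}+1$ we let $a=0$ without asking a question.

The routes now form a c.e.\ set, so $R$ needs no oracle. To find $\sigma_n$, we determine $|L_n|$ by a computably bounded number of $\Sigma^0_1$ questions, enumerate $L_n$, and ask which of its members are in $M$ and which are in $N$. So the construction is a bounded procedure with oracle $\emptyset$ and input $\Halt$. Statement \eqref{e:inv} holds as before.

We reprove Claim~\ref{c:inf}. Assume that no $n\ge n_0$ is a coding step. By \eqref{e:inv}, the set $E(\beta_n,F_n)$ is disjoint from $N$. So for $n\ge n_0$, the set $E(\beta_n,F_n)\cap M$ consists of prefixes of $A$, and it contains $\sigma_n$. Since $R$ is partial computable, there is a partial computable function $o\mapsto(\beta^o,F^o)$ that maps $o_{n_0}\dots o_{n-1}$ to $(\beta_n,F_n)$ for each $n\ge n_0$. For each $o\in\{0,1,2\}^{n-n_0}$ in its domain, cut $E(\beta^o,F^o)\cap M$ to width $1$. Let $S_n$ be the union of the resulting sets, and let $S_n$ be empty for $n<n_0$. Then $\seq{S_n}$ is $w$-narrow and $A[L_n]\in S_n$ for all $n\ge n_0$, a contradiction.

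Claims \ref{c:decode} and \ref{c:gen} follow as before. The proof of Claim~\ref{c:jump}, with the oracle $\emptyset$ in place of $A$, shows that $B$ is superlow and jump traceable.
\end{proof}

\subsection{Preserving jump traceability}

\begin{theorem}\label{t:JT}
A set $A$ is s.j.t.\ if and only if $A\oplus B$ is jump traceable for every jump traceable set $B$.
\end{theorem}

\begin{proof}
$\Leftarrow$: Letting $B=\emptyset$, we see that $A$ is jump traceable. If $A$ is not s.j.t., then Theorem~\ref{t:join} provides a jump traceable set $B$ with $\Halt\leT A\oplus B$. So $A\oplus B$ is not jump traceable.

$\Rightarrow$: Let $B$ be jump traceable, and define $\seq{U_n}$ and $u$ from $w(n)=n+1$. Now call $\rho$ a $y$-use if it is minimal with $J^{\rho\oplus(B\uh|\rho|)}(y)\dn$. The $y$-uses form an antichain that is computable in $B$, uniformly in $y$. For $y\le n$ and $i<u(n+1)$, let $\chi(n,y,i)$ be the $i$-th $y$-use enumerated into $U_{n+1}$, if there is one. Every $y$-use in $U_{n+1}$ is of this form. The function $\chi$ is $B$-partial computable, so it has a computably bounded trace. Let $L_n$ consist of the strings of length at most $n$ and all the strings in the trace sets for the arguments $(n,y,i)$. This is a bounded list, so by Lemma~\ref{l:narrow} statement \eqref{e:down} holds for some $n_0$.

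Let $y\ge n_0$, and suppose that $\rho\prec A$ is a $y$-use. For $m\ge y$, each of the conditions $m\ge|\rho|$ and $\rho\in U_{m+1}$ implies $\rho\in L_m$, and hence $\rho\in U_m$. By downward induction $\rho\in U_{y+1}$, so $\rho=\chi(y,y,i)$ for some $i<u(y+1)$. Define a $B$-partial computable function by
\[\psi(y,i)\simeq J^{\tau\oplus(B\uh|\tau|)}(y),\quad\text{where }\tau=\chi(y,y,i).\]
If $y\ge n_0$ and $J^{A\oplus B}(y)$ is defined, it equals $\psi(y,i)$ for some $i<u(y+1)$. So a computably bounded trace for $\psi$ yields one for $J^{A\oplus B}$.
\end{proof}

\section{Superhigh random sets}\label{s:high}

We code a set into the jump of a member of a $\Pi^0_1$ class while avoiding the cone above $A$. Coding into the jump of a random set was used in \cite{KN,GHN}. The difficulty here is that the decoding has no access to $A$, and hence to the subclasses we pass to. Lemma~\ref{l:narrow} leaves only a computably bounded number of possible subclasses at each step, and we code at a position that is free in all of them. For a related use of bit positions that can be set freely, see~\cite{FMN}.

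\begin{theorem}\label{t:avoid}
Suppose that $A$ is not s.j.t. Let $\PP$ be a $\Pi^0_1$ class of positive measure, and let $C$ be any set. Then there is $Y\in\PP$ such that $C\ltt Y'$ and $A\not\leT Y$.
\end{theorem}

\begin{proof}
Choose a positive integer $d$ with $\lambda\PP\ge1/d$. Let $\epsilon_n=8^{-n}/d$ and $w(n)=2/\epsilon_n$. By Lemma~\ref{l:narrow}, fix a bounded list $\seq{L_n}$ such that no $w$-narrow sequence contains $\sigma_n=A[L_n]$ for almost all $n$. Consider the $\Sigma^0_1$ classes
\[\mathcal V_e(\sigma)=\{Y:\forall k<|\sigma|\ \Phi_e^Y(k)\dn=\sigma(k)\}.\]
For fixed $e$, incomparable strings give disjoint classes. So the sets $\{\sigma:\lambda\mathcal V_e(\sigma)>\epsilon_n/2\}$ form a $w$-narrow sequence. Hence
\begin{equation}\label{e:small}
\text{for each $e$ there are infinitely many $n$ with }\lambda\mathcal V_e(\sigma_n)\le\epsilon_n/2.
\end{equation}
For a class $\QQ$ and a bit $c$, let $\QQ^{m,c}=\{Y\in\QQ:Y(m)=c\}$.

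\medskip\noindent\emph{Construction of the coding positions.}
We define numbers $m_n$ and finite collections $\mathfrak F_n$ of (indices for) $\Pi^0_1$ classes of measure at least $\epsilon_n$. Let $\mathfrak F_0=\{\PP\}$.

At step $n$, let $\mathfrak G_n$ consist of the classes in $\mathfrak F_n$, together with those classes
\[\QQ\setminus\mathcal V_e(\sigma)\qquad(\QQ\in\mathfrak F_n,\ e\le n,\ \sigma\in L_n)\]
that have measure at least $\epsilon_n/2$. Let $m_n$ be the least $m$ such that
\begin{equation}\label{e:free}
\lambda\QQ^{m,c}\ge\epsilon_n/8\quad\text{for all $\QQ\in\mathfrak G_n$ and $c\in\{0,1\}$.}
\end{equation}
Let $\mathfrak F_{n+1}=\{\QQ^{m_n,c}:\QQ\in\mathfrak G_n,\ c\in\{0,1\}\}$.

To see that $m_n$ exists, fix $\QQ\in\mathfrak G_n$ and let $r_m=\lambda\QQ^{m,0}-\lambda\QQ^{m,1}$. The functions $Y\mapsto(-1)^{Y(m)}$ are orthonormal, so $\sum_mr_m^2\le\lambda\QQ\le1$ by Bessel's inequality. If $\QQ$ violates \eqref{e:free} at $m$, then $|r_m|>\epsilon_n/4$. This happens for fewer than $16/\epsilon_n^2$ numbers $m$. Thus $m_n\le16|\mathfrak G_n|/\epsilon_n^2$.

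We have $|\mathfrak G_n|\le|\mathfrak F_n|(1+(n+1)|L_n|)$ and $|\mathfrak F_{n+1}|\le2|\mathfrak G_n|$. So these sizes, and the numbers $m_n$, are computably bounded. For a $\Pi^0_1$ class $\QQ$ and a rational $q$, the statement $\lambda\QQ<q$ is $\Sigma^0_1$. A computably bounded number of $\Sigma^0_1$ questions also determines $L_n$. Therefore the $m_n$ are the outputs of a bounded procedure with empty oracle and empty input.

\medskip\noindent\emph{Construction of $Y$.}
We define $\PP_n\in\mathfrak F_n$ and $e_n\le n$, starting with $\PP_0=\PP$ and $e_0=0$. If $\lambda\mathcal V_{e_n}(\sigma_n)\le\epsilon_n/2$, let $\QQ=\PP_n\setminus\mathcal V_{e_n}(\sigma_n)$ and $e_{n+1}=e_n+1$. Otherwise let $\QQ=\PP_n$ and $e_{n+1}=e_n$. In both cases $\QQ\in\mathfrak G_n$. Let $\PP_{n+1}=\QQ^{m_n,C(n)}$. By compactness there is $Y\in\bigcap_n\PP_n$.

\medskip\noindent\emph{Verification.}
By \eqref{e:small}, the sequence $\seq{e_n}$ is not eventually constant. So for each $e$ there is $n$ such that $Y\notin\mathcal V_e(\sigma_n)$, whence $\Phi_e^Y\ne A$. Further, $C(n)=Y(m_n)$ is the output at step $n$ of a bounded procedure with oracle $Y$ and empty input. By Fact~\ref{f:proc}(i), $C\ltt Y'$.
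\end{proof}

\begin{cor}
A set is s.j.t.\ if and only if it is computable from every superhigh ML-random set.
\end{cor}

\begin{proof}
The implication from left to right is part of Theorem~\ref{t:known}. For the converse, apply Theorem~\ref{t:avoid} to $C=\emptyset''$ and a $\Pi^0_1$ class of positive measure that contains only ML-random sets.
\end{proof}

Two questions remain. We do not know whether every incomplete c.e.\ set that is not s.j.t.\ has a superlow complement; Corollary~\ref{c:complement} gives one when the set is superlow. Nor do we know whether the set $B$ in Theorem~\ref{t:join} can be made jump traceable when $A$ is not.

\begin{thebibliography}{99}

\bibitem{AJSS} K.~Ambos-Spies, C.~Jockusch, R.~Shore, and R.~Soare. An algebraic decomposition of the recursively enumerable degrees and the coincidence of several degree classes with the promptly simple degrees. \emph{Trans. Amer. Math. Soc.}, 281:109--128, 1984.

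\bibitem{CDG} P.~Cholak, R.~Downey, and N.~Greenberg. Strong jump-traceability I: the computably enumerable case. \emph{Adv. Math.}, 217:2045--2074, 2008.

\bibitem{DM} A.~Day and J.~Miller. Cupping with random sets. \emph{Proc. Amer. Math. Soc.}, 142:2871--2879, 2014.

\bibitem{DR} A.~Day and J.~Reimann. Independence, relative randomness, and PA degrees. \emph{Notre Dame J. Form. Log.}, 55:1--10, 2014.

\bibitem{D} D.~Diamondstone. Promptness does not imply superlow cuppability. \emph{J. Symbolic Logic}, 74:1264--1272, 2009.

\bibitem{DGT} D.~Diamondstone, N.~Greenberg, and D.~Turetsky. Inherent enumerability of strong jump-traceability. \emph{Trans. Amer. Math. Soc.}, 367:1771--1796, 2015. arXiv:1110.1435.

\bibitem{DN} D.~Diamondstone and K.~M.~Ng. Strengthening prompt simplicity. \emph{J. Symbolic Logic}, 76:946--972, 2011.

\bibitem{FMN} S.~Figueira, J.~Miller, and A.~Nies. Indifferent sets. \emph{J. Logic Comput.}, 19:425--443, 2009.

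\bibitem{FNS} S.~Figueira, A.~Nies, and F.~Stephan. Lowness properties and approximations of the jump. \emph{Ann. Pure Appl. Logic}, 152:51--66, 2008.

\bibitem{GHN} N.~Greenberg, D.~Hirschfeldt, and A.~Nies. Characterizing the strongly jump-traceable sets via randomness. \emph{Adv. Math.}, 231:2252--2293, 2012.

\bibitem{GN} N.~Greenberg and A.~Nies. Benign cost functions and lowness properties. \emph{J. Symbolic Logic}, 76:289--312, 2011.

\bibitem{GNT} N.~Greenberg, A.~Nies, and D.~Turetsky. Characterising SJT reducibility. arXiv:2602.23572, 2026.

\bibitem{GT} N.~Greenberg and D.~Turetsky. Strong jump-traceability. \emph{Bull. Symb. Logic}, 24:147--164, 2018.

\bibitem{JS} C.~Jockusch and R.~Shore. Pseudo-jump operators II: transfinite iterations, hierarchies and minimal covers. \emph{J. Symbolic Logic}, 49:1205--1236, 1984.

\bibitem{KN} B.~Kjos-Hanssen and A.~Nies. Superhighness. \emph{Notre Dame J. Form. Log.}, 50:445--452, 2009.

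\bibitem{Moh} J.~Mohrherr. Density of a final segment of the truth-table degrees. \emph{Pacific J. Math.}, 115:409--419, 1984.

\bibitem{MN} K.~M.~Ng (joint work with M.~McInerney). Yet another characterization of strong jump traceability. Talk, Oberwolfach, January 2018. \url{https://web.math.wisc.edu/logic/conf/OW18/Ng.pdf}.

\bibitem{Nbook} A.~Nies. \emph{Computability and Randomness}, volume 51 of Oxford Logic Guides. Oxford University Press, 2009.

\bibitem{PR} D.~Posner and R.~Robinson. Degrees joining to $\mathbf 0'$. \emph{J. Symbolic Logic}, 46:714--722, 1981.

\bibitem{SS} T.~Slaman and J.~Steel. Complementation in the Turing degrees. \emph{J. Symbolic Logic}, 54:160--176, 1989.

\end{thebibliography}

\end{document}
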